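# Involutions of quantum tori without the grading hypothesis

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a field of characteristic $\ne2$. A *quantum torus* of rank $n$ is generated by $t_1^{\pm1},\dots,t_n^{\pm1}$ with relations $t_jt_i=q_{ij}t_it_j$. It is *elementary* if all $q_{ij}=\pm1$. An *involution* is an $F$-linear anti-automorphism whose square is the identity. It is *graded* if it multiplies each $t_i$ by a scalar.

**Known results.** Yoshii [Y, Theorem 2.7] classified quantum tori with graded involution. They are elementary and form three families, with at most $3n/2+2$ classes in rank $n$. Allison and Faulkner [AF, §11] identified these classes with quadratic forms over $\mathbb F_2$. Neeb [N] gave a normal form for quantum tori at roots of unity, without involution.

Beyond the graded case, Azam and Izadi Farhadi [AI] showed that degree-reversing involutions exist exactly on the elementary quantum tori. For the finite-dimensional analogue, Garcia and Sampaio [GS] classified the homogeneous involutions for the Pauli grading, which has two generators. I know of no classification of arbitrary involutions in arbitrary rank.

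**New results.** We remove the word "graded" from Yoshii's theorem.

- **Theorem A** gives an irredundant list of normal forms for all involutions of all elementary quantum tori.
- **Theorem B** extends this to all quantum tori whose parameters are roots of unity of order not divisible by $4$.
- **Corollary C** shows that there are $2^{n/4+O(n^{2/3})}$ elementary classes of rank $n$, against linearly many graded ones.

We assume that **every element of $F$ is a square**, as for $F=\mathbb C$. This is used only to normalize generators that the involution inverts. When there are none, the classification holds over every field of characteristic $\neq2$, so it contains Yoshii's. Parameters of infinite order, or of order divisible by $4$, are not treated.

The proof reduces to a symplectic $\mathbb F_2$-space with two subspaces, one of which carries a quadratic form. Sergeichuk [S] classified pairs of subspaces in characteristic $\ne2$. Our splitting argument follows the method of forms in additive categories [QSS]. The intervals and signs below are modelled on the description of nilpotent orbits in characteristic $2$ by Hesselink [H] and Xue [X].

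## 2. The classification

### 2.1 Data and building blocks

The units of a quantum torus are the nonzero multiples of the monomials $t_\alpha$, $\alpha\in\Lambda=\mathbb Z^n$. So an involution $\tau$ induces an involution $p$ of $\Lambda$. Put $\Lambda^\pm=\ker(p\mp1)$, and define $\lambda$ and $Q:\Lambda^+\to\mathbb F_2$ by
$$t_\alpha t_{\alpha'}=\lambda(\alpha,\alpha')t_{\alpha'}t_\alpha,\qquad \tau(t_\alpha)=(-1)^{Q(\alpha)}t_\alpha\quad(\alpha\in\Lambda^+).$$
We call $(\Lambda,p,\lambda,Q)$ the *datum* of the torus with involution.

A *system* $S=(W,H^+,H^-,Q)$ consists of a finite-dimensional symplectic $\mathbb F_2$-space $W$, two arbitrary subspaces $H^\pm$, and a quadratic form $Q$ on $H^+$ whose polar form is the restriction of the symplectic form. We use the following tori with involution.

- **$A(S)$.** Choose bases $x_i$ of $H^+$, $y_j$ of $H^-$, and $g_k$ of a complement to $H^++H^-$. Attach generators $X_i,Y_j,G_k,G_k'$ to the vectors $x_i,y_j,g_k,g_k$. Two generators commute if their vectors are orthogonal, and anticommute otherwise. Put $\tau X_i=(-1)^{Q(x_i)}X_i$, $\tau Y_j=Y_j^{-1}$ and $\tau G_k=G_k'$.
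- **$B(\beta)$**, for a nondegenerate symmetric form $\beta$ on $\mathbb F_2^s$. The generators $G_1,\dots,G_s$ commute, as do the $G_i'=\tau G_i$, and $G_iG_j'=(-1)^{\beta_{ij}}G_j'G_i$. Up to isometry, $\beta$ is the identity matrix or, for even $s>0$, the alternating form.
- **$L(a,b,c)$** is the commutative torus with $a$ fixed generators, $b$ inverted generators and $c$ interchanged pairs.
- **$L^-$** is $F[t^{\pm1}]$ with $t\mapsto-t$.

### 2.2 Quadruples

A *quadruple* is a finite-dimensional $\mathbb F_2$-space $M$ with subspaces $M_1,\dots,M_4$. Morphisms are linear maps respecting the four subspaces. Put $M^+=M_1$. A *functional on $M$* always means a linear form on $M^+$. The dual of $M$ is
$$M^*=(M^*;\,M_2^\perp,M_1^\perp,M_4^\perp,M_3^\perp).$$
For functionals $\ell$ on $M$ and $\xi$ on $M^*$, define a system $\mathbf H(M,\ell,\xi)$ on the standard symplectic space $M\oplus M^*$ by
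$$H^+=M_1\oplus (M^*)_1,\quad H^-=M_3\oplus (M^*)_3,\quad Q(x+y)=\langle x,y\rangle+\ell(x)+\xi(y).$$
Write $\mathbf H(M)=\mathbf H(M,0,0)$. Note that $\mathbf H(M,\ell,\xi)\cong\mathbf H(M^*,\xi,\ell)$.

Quadruples are representations of the four subspace quiver $\widetilde D_4$. Quotients and Ext groups are taken in the category of its representations. The *defect* is $\partial M=\sum\dim M_i-2\dim M$. A representation is *preprojective*, *regular* or *preinjective* if all its indecomposable summands have negative, zero or positive defect, respectively. Duality negates the defect. We use the following standard facts [DR, MZ].

**(F1)** For $P$ preprojective, $R$ regular and $I$ preinjective, the groups $\operatorname{Hom}(I,R)$, $\operatorname{Hom}(I,P)$, $\operatorname{Hom}(R,P)$, $\operatorname{Ext}^1(R,I)$, $\operatorname{Ext}^1(P,I)$ and $\operatorname{Ext}^1(P,R)$ vanish.

**(F2)** There is one indecomposable preinjective quadruple for each dimension vector obtained, by permuting the subspaces, from
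$$(2d-1;d,d,d,d),\qquad(2d-1;d,d,d,d-1),\qquad(2d;d,d,d,d+1)\qquad(d\ge1),$$
and there are no others. They can be numbered $E^{(1)},E^{(2)},\dots$ so that $\operatorname{End}E^{(i)}=\mathbb F_2$ and $\operatorname{Hom}(E^{(i)},E^{(j)})=0$ for $i<j$.

**(F3)** The regular indecomposables are grouped by *points* $\pi$, with no Hom or Ext between different points. A point is one of the symbols $0,1,\infty$ or an irreducible polynomial over $\mathbb F_2$ of degree $\ge2$.

For the three symbols put $K=\mathbb F_2$ and $r=2$. For a polynomial with root $\theta$ put $K=\mathbb F_2(\theta)$ and $r=1$. Put $\varepsilon=1$ if $\pi=0$, and $\varepsilon=0$ otherwise. For integers with $u+v+\varepsilon\ge0$, let $D=D(u,v)$ be the $K[t]$-module with basis $e_{-u},\dots,e_{v+\varepsilon}$, where $te_i=e_{i+1}$ and $e_i=0$ for $i>v+\varepsilon$. Let $D^0$ and $D^1$ be the spans of the even and odd basis vectors. The indecomposables at $\pi$ are
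$$R_\pi(u,v)=\begin{cases}(D;\ D^0,\ (1+t)D^0,\ D^1,\ (1+t)D^1)&\pi=0,\\ (D;\ D^0,\ D^1,\ (1+t)D^0,\ (1+t)D^1)&\pi=1,\\ (D;\ D^0,\ D^1,\ (1+t)D^1,\ (1+t)D^0)&\pi=\infty,\\ (D\oplus D;\ D\oplus0,\ 0\oplus D,\ \{(d,d)\},\ \{((\theta+t)d,d)\})&\text{otherwise.}\end{cases}$$
The only repetitions come from $R(u,v)\cong R(u+r,v-r)$. Morphisms are the $K[t]$-linear maps preserving degree modulo $r$. Thus $\operatorname{Hom}(R(u,v),R(u',v'))$ is spanned over $K$ by the maps
$$\sigma_s:e_i\mapsto e_{i+s},\qquad r\mid s,\quad s\ge u-u',\quad s\ge v'-v.\tag{1}$$

In all cases $R(u,v)^+$ is the $K$-span of the $e_i$ with $r\mid i$. For $u\ge0$ and $v\ge-\varepsilon$, define the functional
$$\mu=\mu_{u,v}:\ \textstyle\sum c_ie_i\mapsto\operatorname{Tr}_{K/\mathbb F_2}(c_0).$$

### 2.3 Cores

For functionals $\eta$ on $N$ and $\ell$ on $M$, write $\eta\preceq\ell$ if $\eta=\ell\varphi$ for some morphism $\varphi:N\to M$. A *core datum* $(J,\mathcal M,\delta)$ has three parts.

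**The sequence $J$.** Choose successively spaces $J_i$ of functionals on $E^{(i)}$, each containing
$$J_i^<=\operatorname{span}\{\eta\varphi:\ j<i,\ \eta\in J_j,\ \varphi\in\operatorname{Hom}(E^{(i)},E^{(j)})\},$$
with $J_i=J_i^<$ for almost all $i$. Fix functionals $\eta$ representing a basis of each $J_i/J_i^<$, and let $(I_J,\ell_J)$ be the direct sum of the pairs $(E^{(i)},\eta)$. For each point put
$$k_\pi=\min\{v\ge-\varepsilon:\ \mu_{0,v}\preceq\ell_J\},\qquad\min\emptyset=\infty.$$

**The marks $\mathcal M$.** This is a finite set of pairs $(\pi,[v,u])$, where $[v,u]$ is an integer interval with $-\varepsilon\le v\le u$, $u\ge0$ and $v<k_\pi$. No interval may contain another one at the same point.

**The signs $\delta$.** Form a graph whose vertices are the marks, together with $J$ if $J\neq0$. Join two marks if they have the same point and their intervals meet. Join a mark to $J$ if $u\ge k_\pi$. A mark is *degenerate* if $v=-1$, and $J$ is *degenerate* if $k_0=-1$. Then $\delta$ assigns an element of $\mathbb F_2$ to each connected component without degenerate vertices. A mark $[u,u]$ is always isolated, and we require $\delta=1$ on it.

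Each vertex $i$ has a pair $(M_i,\ell_i)$, namely $(I_J,\ell_J)$ or $(R_\pi(u,v),\mu)$. Fix $w_i\in M_i^+$ with $\ell_i(w_i)=1$, taking $w_i\in Ke_0$ for a mark. In each component with $\delta=1$, fix one vertex $i$ and put $\xi_i=\langle w_i,\cdot\rangle$. Put $\xi_i=0$ at all other vertices. The *core* $C(J,\mathcal M,\delta)$ is the orthogonal sum of the systems $\mathbf H(M_i,\ell_i,\xi_i)$.

### 2.4 Results

**Theorem A.** *Every elementary quantum torus with an arbitrary involution is isomorphic to one of*
$$\text{(I)}\quad L(a,b,c)\otimes B(\beta)\otimes A(\mathbf H(N))\otimes A(C(J,\mathcal M,\delta)),$$
$$\text{(II)}\quad L(a,b,c)\otimes B(\beta)\otimes A(\mathbf H(N))\otimes L^-,$$
*where $N$ is a quadruple. The type, the integers $a,b,c$, the isometry class of $\beta$ and the core datum are unique. The quadruple $N$ is unique up to isomorphism and replacing indecomposable summands by their duals.*

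For a graded involution, $b=c=0$, $B(\beta)=F$, $H^+=W$ and $H^-=0$. So only $R_\infty(0,0)$ occurs, and the only possible mark is $(\infty,[0,0])$. Type (I) without the mark, type (II), and type (I) with the mark are Yoshii's $*$, $\tau_1$ and $\tau_2$.

Now let $m$ be odd and let $\zeta\in F$ be a primitive $m$-th root of unity. If all $q_{ij}^{2m}=1$, write $\lambda=\lambda_0\zeta^\kappa$, with $\lambda_0=\lambda^m$ and $\kappa$ valued in $\mathbb Z/m$.

**Theorem B.** *The tuple $(\Lambda,p,\lambda_0,Q)$ is the datum of an elementary torus with involution $A_0$. For each class $A_0$, fix a representative and bases of $\Lambda^\pm$, of sizes $n_\pm$, and put $s=\min(n_+,n_-)$. The classes of tori with involution having $q_{ij}^{2m}=1$ and this $A_0$ are represented, once each, by the following $n_+\times n_-$ matrices of $\kappa:\Lambda^+\times\Lambda^-\to\mathbb Z/m$:*
$$\operatorname{diag}(d_1,\dots,d_{s-1},\gamma d_s),\qquad d_i>0,\quad d_1\mid\dots\mid d_s\mid m.$$
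*If $n_+\ne n_-$, then $\gamma=1$. If $A_0=B(\beta)$ with $\beta$ alternating, then $\gamma$ runs through $(\mathbb Z/(m/d_s))^\times$. In all other cases $\gamma$ runs through $(\mathbb Z/(m/d_s))^\times/\{\pm1\}$.*

**Corollary C.** *The number of isomorphism classes of elementary quantum tori of rank $n$ with involution is $2^{n/4+O(n^{2/3})}$.*

## 3. From tori to systems

By [R], $\Lambda$ has an *adapted basis* $x_i,y_j,g_k,pg_k$ with $px_i=x_i$ and $py_j=-y_j$. The number of vectors of each kind depends only on $(\Lambda,p)$. The $x_i$ and $(1+p)g_k$ form a basis of $\Lambda^+$. The $y_j$ and $(1-p)g_k$ form a basis of $\Lambda^-$.

**Proposition 1.** *Quantum tori with involution are classified by the isomorphism classes of their data. The data that occur are those in which $p^2=1$, $\lambda$ is an alternating bicharacter with $\lambda(p\alpha,p\alpha')=\lambda(\alpha',\alpha)$, $Q$ vanishes on $(1+p)\Lambda$, and*
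$$(-1)^{Q(\alpha+\alpha')+Q(\alpha)+Q(\alpha')}=\lambda(\alpha,\alpha')\qquad(\alpha,\alpha'\in\Lambda^+).$$

*Proof.* The conditions follow by applying $\tau$ to $t_\alpha t_{\alpha'}$ and to $t_\alpha\tau(t_\alpha)$. Isomorphisms preserve units, hence data.

Choose monomials $X_i,Y_j,G_k$ and $G_k'=\tau G_k$ along an adapted basis. If $\tau Y_j=cY_j^{-1}$, replace $Y_j$ by $c^{-1/2}Y_j$, so that $\tau Y_j=Y_j^{-1}$. The resulting presentation of the algebra with involution depends only on the datum and the basis.

Conversely, given the conditions, this presentation defines a torus with involution. Its sign function has the same polar form as $Q$ and agrees with $Q$ on a basis of $\Lambda^+$, so it equals $Q$. ∎

In the elementary case write $\lambda$ additively, with values in $\mathbb F_2$. On the symplectic space $V=\Lambda/\operatorname{rad}\lambda$, the operator $\nu=1+p$ is self-adjoint and has square zero. Hence $\beta(x,y)=\lambda(x,\nu y)$ is a nondegenerate symmetric form on $V/\ker\nu$, and $W=\ker\nu/\operatorname{im}\nu$ is symplectic. Let $H^\pm\subset W$ be the images of $\Lambda^\pm$.

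Say that the type is (I) if $Q$ vanishes on $\Lambda^+\cap\operatorname{rad}\lambda$, and (II) otherwise. The kernel of $\Lambda^+\to W$ is $(1+p)\Lambda+(\Lambda^+\cap\operatorname{rad}\lambda)$, which is orthogonal to $\Lambda^+$. So in type (I) the form $Q$ descends to $H^+$ and gives a system $S$.

**Proposition 2.** *In type (I) the torus with involution is $L(a,b,c)\otimes B(\beta)\otimes A(S)$. In type (II) it is $L(a,b,c)\otimes B(\beta)\otimes A(S)\otimes L^-$, where $S$ is any system on $(W,H^+,H^-)$. Any bases may be used in forming $B(\beta)$ and $A(S)$.*

*Proof.* We may change the $x$'s, or the $y$'s, by a lift of any invertible matrix over $\mathbb F_2$. We may change the $g$'s by a lift of any invertible matrix over $\mathbb F_2[C_2]$, where $C_2=\{1,p\}$. Such matrices lift to invertible ones because this ring is local and its units $1,p$ lift. We may also add $(1+p)g_k$ to an $x$, add $(1-p)g_k$ to a $y$, or add an $x$ or a $y$ to a $g$.

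Arrange that $g_1,\dots,g_s$ represent a prescribed basis of $V/\ker\nu$ and that the other $g$'s lie in $\ker\nu$. The isotropic space $\operatorname{im}\nu$ pairs perfectly with the span of $g_1,\dots,g_s$. By adding its elements to generators, first make $g_1,\dots,g_s$ mutually orthogonal, and then make the $x$'s, $y$'s and other $g$'s orthogonal to them. These generators lie in $\ker\nu$, so they are also orthogonal to $pg_1,\dots,pg_s$. This splits off $B(\beta)$.

The remaining generators span a complement to $\operatorname{im}\nu$ in $\ker\nu$, which we identify with $W$. The $x$'s span $H^+$ and the $y$'s span $H^-$. Our moves take them, and the remaining $g$'s, to the vectors prescribed in $A(S)$ together with zero vectors. The zero vectors give central generators.

The form $Q$ is linear on the span of the central $x$'s. In type (I) it vanishes there. In type (II) we arrange that it is $1$ on exactly one central $x$. Adding this one to the noncentral $x$'s gives them any desired values of $Q$. ∎

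Conversely, the algebras in Proposition 2 have the indicated type and the invariants $\beta$ and $(W,H^\pm)$, together with $Q$ in type (I). The pair $(\Lambda,p)$ then determines $a,b,c$. It remains to classify systems, and to classify the triples $(W,H^\pm)$.

## 4. Lemmas on quadruples

### 4.1 Duality and hyperbolicity

Write $f_j$ for the basis of $D(v,u)$. Pair $D(u,v)$ with $D(v,u)$, $K$-bilinearly, by setting $(e_i|f_j)=1$ if $i+j=\varepsilon$ and $0$ otherwise. Then $t$ is self-adjoint. The following pairings identify $R(u,v)^*$ with $R(v,u)$:
$$\langle d,d'\rangle=((1+t)^\varepsilon d\,|\,d')\qquad(r=2),$$
$$\langle(d_1,d_2),(d_1',d_2')\rangle=\operatorname{Tr}\big[(d_1|d_1')+((\theta+t)d_2|d_2')\big]\qquad(r=1).$$
For $r=2$ this uses that $(1+t)^2$ preserves $D^0$ and $D^1$. In every case,
$$\Big\langle\sum x_ie_i,\sum y_jf_j\Big\rangle=\operatorname{Tr}\sum_i x_iy_{-i}\quad\text{on }R(u,v)^+\times R(v,u)^+.\tag{2}$$

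A morphism $N\to N^*$ is the same as a bilinear form on $N$ vanishing on
$$N_1\otimes N_2,\quad N_2\otimes N_1,\quad N_3\otimes N_4,\quad N_4\otimes N_3.\tag{3}$$
So we may call such a morphism symmetric or alternating.

**Lemma 3.** *For a regular indecomposable $N$, every morphism $N\to N^*$ is symmetric, and an alternating one is zero. For a preprojective $N$, every alternating morphism $N\to N^*$ equals $g+g^*$ for some morphism $g$.*

*Proof.* In the first case let $e$ generate $D$, and put $c_i=(t^ie|\varphi e)$. Then $(t^ie|\varphi t^je)=c_{i+j}$, which gives symmetry. Suppose that $\varphi$ is alternating.

- For $\pi=1,\infty$, the odd $c_i$ vanish by degree, and alternation gives $c_{2i}=0$.
- For $\pi=0$, the even $c_i$ vanish by degree, and alternation gives $c_{2i}+c_{2i+1}=0$.
- For $r=1$, alternation on the two copies of $D$ gives $c_{2i}=0$ and $\theta c_{2i}+c_{2i+1}=0$, since $K$ is perfect.

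Thus $\varphi=0$.

In the second case $\operatorname{Ext}^1(N,N^*)=0$. With $n=\dim N$ and $n_i=\dim N_i$, the Euler form gives $\dim\operatorname{Hom}(N,N^*)=n^2-2n_1n_2-2n_3n_4$. Hence the sum of the spaces (3) is direct. Write the alternating form as $g_0+g_0^T$ with $g_0$ bilinear. Choose a bilinear $g_1$ equal to $g_0$ on the first and third spaces of (3), and zero on the other two. Then $g=g_0+g_1+g_1^T$ vanishes on all four spaces, and $g+g^T=g_0+g_0^T$. ∎

The *quadruple of a system* is $X=(W;H^+,(H^+)^\perp,H^-,(H^-)^\perp)$. The symplectic form identifies $X$ with $X^*$.

**Lemma 4.** *Every triple $(W,H^+,H^-)$ underlies some $\mathbf H(M)$. Here $M$ is unique up to isomorphism and dualizing indecomposable summands. Every system is isomorphic to some $\mathbf H(M,\ell,\xi)$ with $M$ free of preprojective summands.*

*Proof.* If $X\neq0$, self-duality gives an indecomposable summand $i:N\to X$ with $\partial N\le0$. Let $j$ be a section of $i^*:X\to N^*$. The form pulled back along $j$ vanishes, by (F1) or Lemma 3. By Lemma 3, its pullback along $i$ is $g+g^*$ for some $g:N\to N^*$, possibly zero. Replacing $i$ by $i+jg$ makes this pullback vanish too.

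Now $(i,j):N\oplus N^*\to X$ is isometric. Its adjoint is a retraction, so it splits off orthogonally. Induction gives $M$. Uniqueness follows from $X\cong M\oplus M^*$ and the Krull–Schmidt theorem. Finally, $Q$ is linear on the isotropic spaces $M^+$ and $(M^*)^+$, and preprojective summands of $M$ can be exchanged with their duals. ∎

With Proposition 2, this proves Theorem A in type (II).

**Lemma 5.** *Let $P$ be preprojective and $0\ne z\in P^+$. Every element of $(P^*)^+$ equals $hz$ for some symmetric $h:P\to P^*$.*

*Proof.* The vectors $hz$ form a subspace of $(P^*)^+=P_2^\perp$. So it suffices, given $y\in P\setminus P_2$, to find a symmetric $h$ with $\langle hz,y\rangle=1$. Put
$$O=(\mathbb F_2z;\mathbb F_2z,0,0,0),\qquad \tilde P=(P;P_1,P_2+\mathbb F_2y,P_3,P_4).$$
By (F1), nonzero subrepresentations of $P$ have negative defect. A nonzero preinjective summand of $P/O$ would have a preimage in $P$ of defect $\ge0$. A nonzero preinjective summand of $\tilde P$ would meet $P$ in a nonzero subrepresentation of defect $\ge0$. So neither exists.

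Choose a polynomial point $\pi$ occurring in neither $P/O$ nor $\tilde P$, and let $R=R_\pi(0,0)=K^2$. Then $\operatorname{Ext}^1(P/O,R)=\operatorname{Ext}^1(\tilde P,R)=0$. Hence $\operatorname{Hom}(P,R)$ maps onto $\operatorname{Hom}(O,R)=R_1$ and onto $\operatorname{Ext}^1(\tilde P/P,R)=R/R_2$. So some $f:P\to R$ has $fz\ne0$, and some $f$ has $fy\notin R_2$. A vector space is not a union of two proper subspaces, so one $f$ has both properties.

For $c\in K$, the form $\operatorname{Tr}\,c(d_1d_1'+\theta d_2d_2')$ is a symmetric morphism $R\to R^*$. For a suitable $c$ it takes the value $1$ on $(fz,fy)$. Pull it back along $f$. ∎

### 4.2 Functionals

We repeatedly use the following *clearing* move. Suppose that $M=E\oplus M'$ and $\ell|_E=\ell\varphi$ for some $\varphi:E\to M'$. Replacing $E$ by the graph of $\varphi$ makes $\ell|_E=0$.

**Lemma 6.**

(a) *A regular indecomposable with a nonzero functional is isomorphic to some $(R_\pi(u,v),\mu)$.*

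(b) *For any $(M,\ell)$, we have $\mu_{u,v}\preceq\ell$ if and only if $\ell(\varphi e_0)\ne0$ for some $\varphi:R(u,v)\to M$. In particular, $\mu_{u,v}\preceq\bigoplus\ell_i$ implies $\mu_{u,v}\preceq\ell_i$ for some $i$.*

(c) *We have $\mu_{u',v'}\preceq\mu_{u,v}$ if and only if the points agree, $u'\le u$ and $v'\ge v$. Hence a functional on a regular indecomposable and a functional on its dual are always comparable.*

(d) *We have $\mu_{u,v}\preceq\ell_J$ if and only if $v\ge k_\pi$.*

(e) *A pair $(I,\ell)$ with $I$ preinjective is isomorphic to $(I_J,\ell_J)\oplus(I',0)$ for exactly one $J$, namely $J_i=\{\eta\text{ on }E^{(i)}:\eta\preceq\ell\}$.*

*Proof.* (a) Reindex so that $0$ is the largest $i$ for which the functional is nonzero on $Ke_i$. The functional is then $\mu\circ\sum_{s\ge0}c_s\sigma_s$ with $c_0\ne0$, and this sum is an automorphism.

(b) If $\mu=\ell\varphi$, multiply $\varphi$ by a scalar of trace $1$. Conversely, suppose that $\ell(\varphi e_0)\ne0$. Let $s\ge0$ be the largest index with $\ell\varphi(Ke_s)\ne0$. As in (a), $\ell\varphi\sigma_s$ is $\mu$ composed with an automorphism.

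(c) By (b), the condition is that $\sigma_0:R(u',v')\to R(u,v)$ exists, so (1) applies. The last assertion holds because duality preserves $u+v$.

(d) Necessity follows from $\mu_{0,v}\preceq\mu_{u,v}$. If $v\ge k_\pi$, then $\mu_{0,v}=\ell_J\varphi$ for some $\varphi$, by (c). The quotient $R(u,v)/R(0,v)$ is regular, so $\varphi$ extends to $R(u,v)$ by (F1). Now apply (b).

(e) Decompose $I$ into copies of the $E^{(i)}$, and define $J_i$ as stated. By (F2), $J_i$ is spanned by $J_i^<$ and the components of $\ell$ on the copies of $E^{(i)}$. Every element of $J_i^<$ is pulled back from the summands with smaller index. We may therefore mix the components by an invertible matrix, and add elements of $J_i^<$ to them by passing to graphs. This produces the chosen basis of $J_i/J_i^<$, followed by zeros. The same description of $J_i$ shows inductively that $(I_J,\ell_J)$ gives back $J$. ∎

Let $I$ be preinjective and $P=I^*$. Morphisms out of $R_0(0,-1)=(\mathbb F_2;\mathbb F_2,\mathbb F_2,0,0)$ are vectors in the intersection of the first two subspaces. Hence $P_1\cap P_2=0$, and a functional $\ell$ on $I$ equals $\langle\cdot,z\rangle$ for at most one $z\in P^+$. Such a $z$ exists exactly when $\ell$ vanishes on $I_1\cap I_2$. For $\ell_J$ this means $k_0\ne-1$.

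Thus every nondegenerate vertex $i$ has a vector $z_i\in(M_i^*)^+$ with $\ell_i=\langle\cdot,z_i\rangle$. For a mark we take $z_i=f_0$.

**Lemma 7.** *Let $i$ be a nondegenerate vertex and let $j\ne i$ be any vertex. They are joined if and only if $\ell_j(\psi z_i)=1$ for some $\psi:M_i^*\to M_j$.*

*Proof.* If $i$ is the mark $[v,u]$, the condition says $\mu_{v,u}\preceq\ell_j$, by Lemma 6(b). Parts (c) and (d) of that lemma give the claim.

Let $i=J$ and let $j$ be the mark $[v,u]$. If $v\ge0$, then $\ell_j(\psi z_J)=\ell_J(\psi^*f_0)$, and Lemma 6(b),(d) gives the condition $u\ge k_\pi$. If $v=-1$, the surjection $\sigma_0:R(u,0)\to R(u,-1)$ has regular kernel and pulls $\mu$ back to $\mu$. Every $\psi$ lifts along it by (F1), so the condition is again $u\ge k_\pi$. ∎

### 4.3 Shears

For a symmetric $h:M^*\to M$, the *shear* $(x,y)\mapsto(x+hy,y)$ gives
$$\mathbf H(M,\ell,\xi)\cong\mathbf H(M,\ell,\xi+T_h),\qquad T_h(y)=\ell(hy)+\langle hy,y\rangle.$$
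If $h=\psi+\psi^*$, then $T_h=\ell\psi+\ell\psi^*$. Let $T$ be the vector space of all functionals $T_h$.

**Lemma 8.**

(a) *Let $M$ be preinjective. If $\ell=\langle\cdot,z\rangle$ with $z\in(M^*)^+$, then $T=\{\xi:\xi(z)=0\}$. If there is no such $z$, then $T$ contains every functional.*

(b) *Let $(M,\ell)=(R(u,v),\mu)$. Then $T$ contains every $\xi\preceq\mu$ with $\xi(f_0)=0$, where $f_0$ means $0$ if $v=-1$. If $v>u$, every $\xi\preceq\mu$ has $\xi(f_0)=0$.*

*Proof.* (a) A vector $y$ is annihilated by $T$ exactly when $\ell+\langle\cdot,y\rangle$ vanishes on all the $hy$. By Lemma 5, this means $y=0$ or $\ell=\langle\cdot,y\rangle$.

(b) Let $[c,k]$ be the functional $\sum y_jf_j\mapsto\operatorname{Tr}(cy_k)$. Read it as zero if $k\notin r\mathbb Z$ or if there is no basis vector $f_k$. By (1), the functionals $\xi\preceq\mu$ are the sums of terms $[c,k]=\mu\circ c\sigma_{-k}$ with $r\mid k$ and $k\le u-v$.

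Each $h=c\sigma_{-k}$ is symmetric by Lemma 3. By (2), $\langle hy,y\rangle=\operatorname{Tr}(cy_{k/2}^2)$. Hence
$$[c,k]\equiv[\sqrt c,k/2]\pmod T\qquad(r\mid k,\ k\le u-v).$$
For $k>0$, repeated halving leaves $r\mathbb Z$, so $[c,k]\in T$. For $k<0$, repeated doubling leaves the range of the basis, so again $[c,k]\in T$. The term $k=0$ occurs only if $v\le u$. It gives $[c+\sqrt c,0]\in T$, and the elements $c+\sqrt c$ are exactly those of trace zero. ∎

## 5. Proof of Theorem A in type (I)

We show that every system $S$ is isomorphic to $C(J,\mathcal M,\delta)\perp\mathbf H(N)$, with the stated uniqueness. This suffices by Proposition 2, since $A(S\perp S')\cong A(S)\otimes A(S')$. Let $X$ be the quadruple of $S$.

### Existence

**Step 1: choice of presentation.** Consider the presentations $S\cong\mathbf H(M,\ell,\xi)$ with $M$ free of preprojective summands. Choose one that maximizes the number of functionals $\eta$ on $X$ with $\eta\preceq\ell$.

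By Lemma 6(a),(e) and clearing,
$$(M,\ell)=\bigoplus_i(M_i,\ell_i)\oplus(N,0).$$
Here one pair is $(I_J,\ell_J)$ if $J\neq0$, the others have the form $(R_\pi(u,v),\mu)$, and no regular $\ell_j$ satisfies $\ell_j\preceq\ell_i$ with $i\ne j$. For now $v>u$ is allowed. Let $\xi_i$ be the restriction of $\xi$ to $M_i^*$.

Every regular indecomposable summand $E$ in this decomposition satisfies $\xi|_{E^*}\preceq\ell$. Otherwise $\ell|_E\preceq\xi|_{E^*}$ by Lemma 6(c). Exchanging $E$ and $E^*$ would then keep all the functionals we counted and add the pullback of $\xi|_{E^*}$ along $X\to E^*$. This contradicts maximality.

We also have, for regular $M_j$,
$$\eta\text{ a functional on }M_j^*,\quad\eta\preceq\ell\quad\Longrightarrow\quad\eta\preceq\ell_j.\tag{4}$$
Otherwise Lemma 6(a)–(c) would give $\ell_j\preceq\eta\preceq\ell_i$ for some $i\ne j$. In particular $\xi_j\preceq\ell_j$.

**Step 2: removing $\xi$ from $N^*$.** For a regular summand $E$ of $N$, write $\xi|_{E^*}=\ell\psi$ with $\psi:E^*\to\bigoplus M_i$. The shear $\psi+\psi^*$ removes $\xi|_{E^*}$. It changes nothing else, because $\ell|_E=0$. For a preinjective summand of $N$, use Lemma 8(a) with $z=0$.

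**Step 3: single blocks.** Lemma 8(b) makes $\xi_j=0$ on the regular blocks with $v>u$, and on those with $v=u$ and $\xi_j(f_0)=0$. For such a block,
$$\mathbf H(R(u,v),\mu,0)\cong\mathbf H(R(v,u),0,\mu)\cong\mathbf H(R(v,u)).$$
The second isomorphism is the shear $\sigma_0:R(u,v)\to R(v,u)$, for which $\langle\sigma_0x,x\rangle=\mu(x)$. Move these blocks into $\mathbf H(N)$.

The remaining regular blocks form a set of marks $\mathcal M$ as in §2.3, and (4) still holds. By Lemma 8 we may take $\xi_i=0$ at degenerate vertices, and $\xi_i=\delta_i\langle w_i,\cdot\rangle$ at the others, where $\delta_i=\xi_i(z_i)$. Every remaining mark $[u,u]$ has $\delta_i=1$.

**Step 4: moving signs.** Let a nondegenerate vertex $i$ be joined to $j$, and take $\psi$ from Lemma 7. The shear $\psi+\psi^*$ adds $\ell_j\psi$ to $\xi_i$ and $\ell_i\psi^*$ to $\xi_j$. It changes $\delta_i$, because $\ell_j(\psi z_i)=1$. If $j$ is nondegenerate, it also changes $\delta_j$, because
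$$\ell_i(\psi^*z_j)=\langle\psi z_i,z_j\rangle=\ell_j(\psi z_i)=1.$$
By (4) and Lemma 8, we can then restore the shape obtained in Step 3.

Moving along paths, we remove all signs from each component that has a degenerate vertex. In every other component we collect the sum of the signs at the chosen vertex. This gives $C(J,\mathcal M,\delta)\perp\mathbf H(N)$.

### Uniqueness

Write $S=C(J,\mathcal M,\delta)\perp\mathbf H(N)=\mathbf H(M,\ell,\xi)$, with $M$ free of preprojective summands. We recover each part of the core datum from $S$.

**The sequence $J$.** Every morphism $E^{(i)}\to X$ lands in the preinjective part of $M$, where $Q$ equals $\ell_J\oplus0$. By Lemma 6(e),
$$J_i=\{Q\varphi:\ \varphi\in\operatorname{Hom}(E^{(i)},X)\}.$$

**Marks with $v<u$.** Let $u>v\ge-\varepsilon$, and let $\varphi=(\varphi_1,\varphi_2):R_\pi(u,v)\to M\oplus M^*$. By (1), $\varphi_1^*\varphi_2$ involves only maps $\sigma_s$ with $s\ge u-v>0$. So $\langle\varphi_1e_0,\varphi_2e_0\rangle=0$ by (2), and
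$$Q(\varphi e_0)=\ell(\varphi_1e_0)+\xi(\varphi_2e_0).$$
Moreover $\xi\varphi_2\preceq\ell$, because $\varphi_2$ has no component in $I_J^*$ and $\xi_j\preceq\ell_j$ for every mark.

By Lemma 6(b), it follows that $Q(\varphi e_0)=1$ for some $\varphi$ exactly when $\mu_{u,v}\preceq\ell$. For $v<k_\pi$, this says that $[v,u]$ is contained in a mark at $\pi$. The marks with $v<u$ are the maximal such intervals, so $S$ determines them.

**Signs.** Let $\mathcal K$ be a component without degenerate vertices. Put
$$Y=\sum_{i\in\mathcal K}\{\varphi z_i:\ \varphi\in\operatorname{Hom}(M_i^*,X)\}\subset H^+.$$
This subspace depends only on $S$ and on the pairs $(M_i^*,z_i)$. We claim that
$$\sum_{y\in Y}(-1)^{Q(y)}\quad\text{is nonzero, with sign }(-1)^{\delta(\mathcal K)}.\tag{5}$$

The space $Y$ splits along every direct decomposition of $X$. So the sum is a product over the blocks $\mathbf H(M_j,\ell_j,\xi_j)$ and $\mathbf H(N)$. With $U=Y\cap M_j$ and $U'=Y\cap M_j^*$, the factor for $j$ is
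$$\sum_{y\in U'}(-1)^{\xi_j(y)}\sum_{x\in U}(-1)^{\langle x,y\rangle+\ell_j(x)}.$$

Suppose that $j\notin\mathcal K$. Then $\ell_j|_U=0$ by Lemma 7. Also $\xi_j|_{U'}=0$: for a mark this follows from $\xi_j\preceq\ell_j$, and for $j=J$ we have $U'=0$ by (F1). So the factor is $|U|\,|U'\cap U^\perp|>0$. The factor for $\mathbf H(N)$ is positive for the same reason.

Suppose that $j\in\mathcal K$. Then $z_j\in U'$. Also $w_j\in U$, by Lemma 5 if $j=J$, and by using the maps $c\sigma_0$ if $j$ is a mark. The inner sum is $|U|$ when $y\in z_j+U^\perp$ and is zero otherwise. Since $\xi_j$ is a multiple of $\langle w_j,\cdot\rangle$, all these $y$ satisfy $\xi_j(y)=\xi_j(z_j)$. So the factor has sign $(-1)^{\xi_j(z_j)}$. This proves (5).

**Marks $[u,u]$.** Suppose that $0\le u<k_\pi$ and that $u$ lies in no longer mark at $\pi$. Form $Y$ from the single pair $(R_\pi(u,u),f_0)$. If $(\pi,[u,u])\in\mathcal M$, the sum (5) is negative. If not, then $\mu_{u,u}\not\preceq\ell$, and Lemma 6(b) makes every factor positive as above.

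Thus $S$ determines $\mathcal M$, and then (5) determines $\delta$. Finally, the Krull–Schmidt theorem determines $N\oplus N^*$ from $X$ and the core. ∎

## 6. Proof of Theorem B

Since $m$ is odd, $\Lambda/m\Lambda=\Lambda^+/m\Lambda^+\oplus\Lambda^-/m\Lambda^-$. The condition $\kappa(p\alpha,p\alpha')=-\kappa(\alpha,\alpha')$ says exactly that $\kappa$ vanishes on each summand. By Proposition 1, a datum is therefore an elementary datum together with an arbitrary pairing $\Lambda^+\times\Lambda^-\to\mathbb Z/m$. We must find the orbits of $\Gamma=\operatorname{Aut}(\Lambda,p,\lambda_0,Q)$ on these pairings.

We have $2\Lambda\subset\Lambda^+\oplus\Lambda^-$. So an element of $SL(\Lambda^+)\times SL(\Lambda^-)$ congruent to $1$ modulo $4$ extends to $\Lambda$, acts trivially on $\Lambda/2\Lambda$ and preserves $Q$. It therefore lies in $\Gamma$. As $SL_k(\mathbb Z)\to SL_k(\mathbb Z/4m)$ is onto, the image of $\Gamma$ modulo $m$ contains $SL_{n_+}(\mathbb Z/m)\times SL_{n_-}(\mathbb Z/m)$.

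For $n_+=n_-$, each orbit of this group contains exactly one matrix $\operatorname{diag}(d_1,\dots,\gamma d_s)$ with $d_1\mid\dots\mid d_s\mid m$ and $\gamma\in(\mathbb Z/(m/d_s))^\times$ [N, Theorem III.1(2)]. For $n_+\ne n_-$, a zero row or column absorbs the determinant, and the ordinary Smith form is a complete invariant.

In the square case, $g\in\Gamma$ multiplies $\gamma$ by $\det(g|_{\Lambda^+})\det(g|_{\Lambda^-})=\det g$. It remains to decide when $\det g=-1$ occurs.

Use the normal form of Theorem A. Negating a basis vector $x_i$ or $y_j$ gives an element of $\Gamma$ with determinant $-1$. So does interchanging one pair $g_k,pg_k$ outside $B(\beta)$, or inside $B(\beta)$ when $\beta$ is the identity matrix. This covers every case except $A_0=B(\beta)$ with $\beta$ alternating.

In that case $\Lambda$ is free over $\mathbb Z[C_2]$. Writing $\lambda_0$ additively, the formula
$$\lambda_0(\alpha,\alpha')+\lambda_0(\alpha,p\alpha')\,p$$
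defines an alternating $\mathbb F_2[C_2]$-bilinear form on $\Lambda/2\Lambda$. Its Gram matrix $p\beta$ is invertible. By the Pfaffian identity, every $g\in\Gamma$ has determinant $1$ over $\mathbb F_2[C_2]$.

The units of $\mathbb Z[C_2]$ are $\pm1$ and $\pm p$, so the determinant of $g$ over $\mathbb Z[C_2]$ is $\pm1$. Its determinant over $\mathbb Z$ is the product of the specializations at $p=1$ and $p=-1$, which is $1$. ∎

## 7. Proof of Corollary C

For a polynomial point of degree $d$, the torus $A(\mathbf H(R_\pi(0,0)))$ has rank $4d$. There are asymptotically $2^d/d$ such points. Taking $d=\lfloor n/4\rfloor$ and adding central generators gives the lower bound.

For the upper bound, a normal form of rank $n$ has $\dim M\le n/2$, where $M=N\oplus\bigoplus M_i$. Let $d_1=\dim I_J$, and let $d_2$ be the dimension of the part of $M$ at polynomial points.

Away from the polynomial points there are boundedly many indecomposables of each dimension. So there are $2^{O(\sqrt n)}$ choices for $I_J$ and for this part of $N$. Marks at one point have distinct values of $u+v$. Hence there are $O(\sqrt n)$ marks at $0,1,\infty$, and $2^{O(\sqrt n\log n)}$ choices for them and their signs.

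An indecomposable $E$ occurs in $I_J$ at most $\dim E^+\le\frac12\dim E+1$ times. Separating the summands of dimension below and above $n^{1/3}$ shows that $I_J$ has $O(n^{2/3})$ summands. So there are at most $2^{d_1/2+O(n^{2/3})}$ choices for $\ell_J$.

At a polynomial point, the summands of $N$ are described by a partition. So are the marks and their signs, apart from the single sign on the component of $J$. Indeed, interchange $u$ and $v$ in every mark whose component has sign $1$. Intervals in different components are disjoint, so the resulting pairs are strictly decreasing in both coordinates when suitably ordered. They are the Frobenius coordinates of a partition of $\sum(u+v+1)$, and this partition determines the marks and signs.

Families of partitions indexed by all irreducible polynomials over $\mathbb F_2$, weighted by degree, have generating function $\prod_{i\ge1}(1-2T^i)^{-1}$. Its $d$-th coefficient is $O(2^d)$. Since $\dim R_\pi(u,v)=2(u+v+1)\deg\pi$, the polynomial points contribute $O(n2^{d_2/2})$ choices.

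The remaining parameters contribute a polynomial factor, and $d_1+d_2\le n/2$. ∎

## References

[AF] B. Allison, J. Faulkner, *Isotopy for extended affine Lie algebras and Lie tori*, arXiv:0709.1181.

[AI] S. Azam, M. Izadi Farhadi, *Involutive root-graded Lie algebras and Lie tori of type A*, Publ. RIMS 62 (2026), 397–414.

[DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

[GS] M. S. Garcia, C. F. Sampaio, *On homogeneous involutions on matrix algebras*, arXiv:2601.22049.

[H] W. H. Hesselink, *Nilpotency in classical groups over a field of characteristic 2*, Math. Z. 166 (1979).

[MZ] G. Medina, A. Zavadskij, *The four subspace problem: an elementary solution*, Linear Algebra Appl. 392 (2004).

[N] K.-H. Neeb, *On the classification of rational quantum tori and the structure of their automorphism groups*, arXiv:math/0511263.

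[QSS] H.-G. Quebbemann, W. Scharlau, M. Schulte, *Quadratic and Hermitian forms in additive and abelian categories*, J. Algebra 59 (1979).

[R] I. Reiner, *Integral representations of cyclic groups of prime order*, Proc. Amer. Math. Soc. 8 (1957).

[S] V. V. Sergeichuk, *Classification of pairs of subspaces in scalar product spaces*, Ukrainian Math. J. 42 (1990).

[X] T. Xue, *Nilpotent orbits in classical Lie algebras over finite fields of characteristic 2 and the Springer correspondence*, arXiv:0808.2995; see also arXiv:0808.2998.

[Y] Y. Yoshii, *Classification of quantum tori with involution*, arXiv:math/0110002.
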